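\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of the Papasoglu--Whyte theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papasoglu and Whyte proved that two accessible groups with infinitely many
ends are quasi-isometric exactly when their one-ended vertex groups
represent the same set of quasi-isometry types. We give a short proof of
this theorem, and of its companion for arbitrary vertex groups. The
quasi-isometry is built directly on the two Bass--Serre trees, by repeating
one step which, up to translation, has only finitely many instances.
\end{abstract}

\maketitle

\section*{Introduction}

By Stallings' theorem \cite{St}, the number of ends of a finitely generated
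group tells us whether the group can be cut along a finite subgroup. When
it can, one would like to know how much of its large scale geometry comes
from the parts, and how much from the way they are assembled. Papasoglu and
Whyte \cite{PW} showed that the assembly hardly matters. The purpose of this
note is to give a simpler proof of their results.

A {\bf decomposition} of a finitely generated group will mean an
expression of it as the fundamental group of a finite graph of groups with
finite edge groups. The main work is in the following theorem
\cite[Theorem 0.3]{PW}.

\begin{theorem}\label{General}
Let $G$ and $G'$ be finitely generated groups with infinitely many ends.
If they have decompositions whose infinite vertex groups represent the same
set of quasi-isometry types, then $G$ and $G'$ are quasi-isometric.
\end{theorem}

In \cite{PW} this is deduced from results on free products, amalgams and
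HNN extensions. Here those results come out as special cases.

\begin{corollary}\label{Products}
Let $A$, $B$, $C$ be nontrivial finitely generated groups.
\begin{enumerate}
\item If $A$ is quasi-isometric to $B$, and neither $A*C$ nor $B*C$ is
$\Z/2\Z*\Z/2\Z$, then $A*C$ is quasi-isometric to $B*C$.
\item If $F$ is a finite proper subgroup of $A$ and of $B$, not of index
$2$ in both, then $A*_FB$ is quasi-isometric to $A*B$. An HNN extension of
$A$ over a finite proper subgroup is quasi-isometric to $A*\Z$.
\item If $|A|\ge 3$, then $A*A$, $A*A*A$, $A*\Z$ and $A*\Z/2\Z$ have the
same quasi-isometry type.
\end{enumerate}
\end{corollary}

For a converse, the vertex groups must not split any further. A
decomposition is {\bf terminal} if each vertex group has at most one end.
Groups with such a decomposition are {\bf accessible}, and they include all
finitely presented groups \cite{D}. For them one has a complete
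classification \cite[Theorem 0.4]{PW}.

\begin{theorem}\label{Accessible}
Two finitely generated groups with given terminal decompositions are
quasi-isometric if and only if they have the same number of ends and their
one-ended vertex groups represent the same set of quasi-isometry types.
\end{theorem}

It is enough to assume that one of the two groups is accessible. Indeed,
Thomassen and Woess \cite{TW} proved that a group is accessible exactly
when, for some $k$, any two ends of its Cayley graph can be separated by
deleting $k$ vertices, and this condition is preserved by quasi-isometries.
The same remark is made in \cite{PW}, and we do not use it below.

The difficulty in Theorem \ref{General} is that a quasi-isometry between
vertex groups need not be a bijection, so it does not match up the branches
of the Bass--Serre trees which hang from them. Papasoglu and Whyte overcome
this by defining free products of homogeneous graphs and establishing
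several bilipschitz equivalences among them, by sliding edges along rays.
They then treat finite factors, amalgams and HNN extensions in turn, the
last with Hall's marriage theorem, and finish by induction on the number of
edges. The extensions by Hamann \cite{H} to quasi-transitive graphs and by
Giersbach \cite{Gi} to totally disconnected groups rest on the same free
product construction.

We avoid all of these steps by matching branches in bunches of bounded
size. Given a bunch in each tree, we cut off finite subtrees containing
equally many infinite vertex groups of each type, and use quasi-isometries
of these groups to gather the remaining branches into new bunches. Finitely
many branches are left over. There are infinitely many new bunches, so no
bunch has to take in more than one of them. Hence one bound on the size of
the bunches holds forever. Only finitely many situations can then occur,
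and this makes all constants uniform.

Building a map between trees of spaces outward from a root, out of finitely
many local models, is a familiar method: see \cite[Lemma 1.1]{PW},
\cite{BN} and \cite{CM}. Our model space is a variant of the trees of spaces
of \cite{SW}. The argument in Section \ref{Recover}, for the ``only if''
half of Theorem \ref{Accessible}, is that of \cite{PW} adapted to this
model. The simplification offered here lies in Sections \ref{Basic} and
\ref{Grow}.

\section{Basic Tools}\label{Basic}

A connected graph is regarded as a metric space by giving its vertex set
the path metric. We use the following standard facts.

\begin{itemize}
\item A decomposition of $G$ amounts to an action on a tree $T$ without
inversions, with finite edge stabilizers and finitely many orbits of edges
\cite{S}. The vertex stabilizers $G_v$ are the conjugates of the vertex
groups. The decomposition is {\bf trivial} if $G$ fixes a vertex.
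\item A group acting on a connected locally finite graph, with finite vertex
stabilizers and finitely many orbits of vertices, is finitely generated and
quasi-isometric to the graph (\v{S}varc--Milnor, \cite[I.8.19]{BH}).
\item A finitely generated group has $0$, $1$, $2$ or infinitely many ends.
It has two exactly when it is virtually $\Z$ \cite{SW}, and more than one
exactly when it has a nontrivial decomposition \cite{St}.
\item A finite graph of finite groups has virtually free fundamental group
\cite[II.2.6]{S}.
\end{itemize}

Call a vertex $v$ of $T$ {\bf infinite} if $G_v$ is infinite. Removing the
interior of an edge $e$ cuts $T$ into two subtrees, the {\bf sides} of $e$.

Our model for $G$ is a graph whose vertices are the unoriented edges of
$T$. To keep the two graphs apart, we refer to vertices of the model as
{\bf points}.

\begin{lemma}\label{model}
Let $G$ be finitely generated, with a decomposition whose tree $T$ has at
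least one edge. There is a connected $G$-invariant graph $X$ of bounded
valence, whose points are the edges of $T$, in which adjacent points have a
common endpoint in $T$. Let $X_v$ be the full subgraph of $X$ on the edges
at $v$. Then:
\begin{enumerate}
\item $X$ is quasi-isometric to $G$.
\item A path in $X$ between points on opposite sides of $e$ passes
through $e$.
\item $X_v$ is connected and isometrically embedded in $X$. The group $G_v$
acts on it with finitely many orbits, is finitely generated, and is
quasi-isometric to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an edge $e_0$ and a finite generating set $\Sigma$ of $G$. Let $K$ be a
finite subtree containing $e_0$, the edges $se_0$ for $s\in\Sigma$, and an
edge from every orbit. Declare two edges adjacent if they share an endpoint
and lie in a common translate of $K$. As edge stabilizers are finite, each
edge lies in a bounded number of translates, so the valence is bounded. The
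edges of any translate span a connected subgraph of $X$, the translates
cover $T$, and $gK$ and $gsK$ share the edge $gse_0$. So $X$ is connected,
and (1) follows by \v{S}varc--Milnor.

Adjacent points other than $e$ lie on the same side of $e$, which gives
(2). A path which leaves $X_v$ at a point $e$ enters the side of $e$ not
containing $v$, and so can return only through $e$. Hence geodesics between
points of $X_v$ stay in $X_v$. Two edges oriented away from $v$ which are in
the same $G$-orbit are in the same $G_v$-orbit. So $G_v$ has finitely many
orbits in $X_v$, and \v{S}varc--Milnor gives the rest of (3).
\end{proof}

It helps to describe quasi-isometries symmetrically. An {\bf $L$-pairing}
of connected graphs $Y$ and $Y'$ consists of partitions $\{C_k\}$ of $Y$ and
$\{C'_k\}$ of $Y'$ into nonempty {\bf cells}, with a common index set, such
that
\begin{equation}\label{pair}
x\in C_k,\quad y\in C_l,\quad d(x,y)\le 1
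\quad\Longrightarrow\quad \diam(C'_k\cup C'_l)\le L,
\end{equation}
and such that the same holds with $Y$ and $Y'$ exchanged. We call $C_k$ and
$C'_k$ {\bf partners}. Taking $x=y$ shows that every cell has diameter at
most $L$. In graphs of bounded valence the cells therefore have bounded
cardinality. A {\bf pairing} is an $L$-pairing for some $L$.

\begin{lemma}\label{pairing}
Two connected graphs are quasi-isometric if and only if they have a
pairing.
\end{lemma}

\begin{proof}
Given an $L$-pairing, choose maps $Y\to Y'$ and $Y'\to Y$ sending each cell
into its partner. They are $L$-Lipschitz, and both compositions move points
at most $L$, so they are quasi-isometries.

Conversely, let $f:Y\to Y'$ be a quasi-isometry and $r:Y'\to f(Y)$ a nearest
point retraction. For $p\in f(Y)$ take $f^{-1}(p)$ and $r^{-1}(p)$ as
partners. Both $f$ and $r$ send adjacent points to points a bounded distance
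apart. Under both, the preimage of a bounded set has diameter bounded in
terms of the diameter of that set. So this is a pairing.
\end{proof}

Now suppose that $T$ has an edge, has an infinite vertex, and has no leaves.
{\bf Color} each infinite vertex by the quasi-isometry type of its
stabilizer. There are finitely many colors.

A {\bf branch} is a side of some edge, and that edge is its {\bf stem}.
There are finitely many orbits of branches. A {\bf trunk} of a branch $a$ is
a finite subtree $S\subset a$ containing an endpoint of the stem and at
least one infinite vertex. Each edge of $a$ with exactly one endpoint in $S$
is the stem of a branch disjoint from $S$. These branches are the
{\bf offshoots} of $S$, and they partition the vertices of $a$ outside $S$.

\begin{lemma}\label{trunks}
Let $A$ be a nonempty finite set of disjoint branches. For all sufficiently
large $m$ there are trunks $S_a\subset a$, for $a\in A$, which together
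contain exactly $m$ vertices of each color.
\end{lemma}

\begin{proof}
Since $T$ has no leaves, every branch contains a ray, and hence contains
balls of $T$ of any radius. As $T/G$ is finite, every branch meets every
orbit of vertices. Start with trunks which each meet every orbit. It
suffices to show that such a trunk $S_a$ can be enlarged so as to gain
exactly one infinite vertex, of a prescribed color.

Let $v$ have that color. There are other infinite vertices, since each
branch meets the orbit of $v$. Let $u$ be one nearest to $v$, so that no
interior vertex of the segment $[u,v]$ is infinite. Translate the segment so
that $u\in S_a$. Its first edge has an infinite $G_u$-orbit, so after a
further translation by $G_u$ this edge is neither in $S_a$ nor the stem of
$a$. Then $[u,v]$ lies in $a$ and meets $S_a$ only in $u$. Add it to $S_a$.
\end{proof}

\section{Growing Quasi-Isometries}\label{Grow}

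In this section we prove Theorem \ref{General} and Corollary
\ref{Products}. The essential case is the following one.

\begin{theorem}\label{Core}
Let $G$ and $G'$ be finitely generated groups with decompositions whose
trees $T$ and $T'$ have edges but no leaves. If the same nonempty set of
colors occurs in $T$ and in $T'$, then $G$ and $G'$ are quasi-isometric.
\end{theorem}

Let $X$ and $X'$ be the models from Lemma \ref{model}. Primes always refer
to $G'$. If $v\in T$ and $v'\in T'$ have the same color, then $X_v$ and
$X'_{v'}$ have a pairing, by Lemmas \ref{model} and \ref{pairing}. There are
finitely many orbits of vertices, so we can fix $N\ge1$ such that any two
such graphs have a pairing with at most $N$ points in every cell.

A {\bf state} is a pair $(A,A')$, where $A$ is a nonempty set of at most
$N+1$ disjoint branches of $T$, and $A'$ is such a set in $T'$. Suppose that
trunks have been chosen for all these branches. For $a\in A$ put
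\[
W_a=\bigcup_{v\in S_a}X_v .
\]
This is a connected subgraph of $X$. Its points are the stem of $a$ and the
edges of $S_a$, which we call {\bf inner}, and the stems of the offshoots of
$S_a$, which we call {\bf outer}. There are finitely many inner points, and
an outer point lies in only one $X_v$ with $v\in S_a$. Let $W$ be the wedge
of the graphs $W_a$, $a\in A$, formed by identifying the stems of the
branches $a$ to a single point. Define $W'$ from $A'$ in the same way.

\begin{lemma}\label{step}
There is a constant $L$ such that, for every state, the trunks can be chosen
so that $W$ and $W'$ have an $L$-pairing with these properties.
\begin{enumerate}
\item The set of inner points of $W$ and the set of inner points of $W'$ are
cells, and are partners.
\item Every other cell has at most $N+1$ points and lies in a single $W_a$
or $W'_{a'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
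It is enough to find some $L$ for each state separately. Indeed, if the
branches of a state are translated individually, each taking its trunk
along, then $W$ and $W'$ change only by isomorphisms respecting (1) and (2).
Up to such translations there are finitely many states.

So fix a state. By Lemma \ref{trunks}, we can choose the trunks so that
there is a color preserving bijection $v\mapsto v'$ from the infinite trunk
vertices in $T$ to those in $T'$. For each of these finitely many $v$,
choose a pairing of $X_v$ and $X'_{v'}$ with cells of at most $N$ points.
Keep those pairs of partners which consist entirely of outer points, and
discard the others, of which there are finitely many. The cells we keep are
disjoint. Since every trunk has an infinite vertex, infinitely many of them
lie in each $W_a$ and in each $W'_{a'}$.

Only finitely many outer points are not in a kept cell: each of them lies
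in a discarded cell, or in the finite graph belonging to a trunk vertex with
finite stabilizer. Add each such point to a kept cell in its own $W_a$ or
$W'_{a'}$, {\em never adding two points to the same cell}. Finally, take the
two sets of inner points as one more pair of partners. We now have
partitions of $W$ and $W'$ which satisfy (1) and (2).

It remains to check \eqref{pair}, the condition in the other direction
being symmetric. Call a pair of partners {\em new} if it is the inner pair,
or if a point was added to either of its cells. There are finitely many new
pairs. Let $x,y\in W$ be equal or adjacent, so that both lie in $X_v$ for
some trunk vertex $v$. If neither belongs to a new pair, then both are outer
and their cells come from the chosen pairing of $X_v$ and $X'_{v'}$. The
constant of that pairing then bounds the diameter in \eqref{pair}. As $W$ is
locally finite, only finitely many other choices of $x,y$ remain. Each of
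them gives a finite diameter, because the cells are finite and $W'$ is
connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Core}]
Choose edges $e_0$ of $T$ and $e'_0$ of $T'$. The two sides of $e_0$ and the
two sides of $e'_0$ form an initial state. Apply Lemma \ref{step} to it.
Each pair of outer cells consists of the stems of between $1$ and $N+1$
offshoots in each tree, and so defines a new state, which we call a
{\bf child} of the first. Apply the lemma to all the children, then to their
children, and so on.

For each state $\sigma=(A,A')$ which arises, let $Z_\sigma\subset X$ consist
of the stems of the branches in $A$ and the edges of their trunks. Define
$Z'_\sigma\subset X'$ likewise. We show that these sets form a pairing of
$X$ and $X'$. By Lemmas \ref{model} and \ref{pairing} this proves the
theorem.

The branches of the $j$-th generation partition the vertices of $T$ not in
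earlier trunks, and they are at distance at least $j$ from $e_0$. So every
vertex of $T$ lies in exactly one trunk. An edge which is not in a trunk is
either $e_0$ or the stem of exactly one offshoot. Hence the sets $Z_\sigma$
partition $X$. Similarly the sets $Z'_\sigma$ partition $X'$.

Next we compare distances in $X$ with those in the wedge $W$ of a state
$\sigma=(A,A')$. The stems of the branches in $A$ are within $L$ of each
other in $X$. For the initial state this is because they coincide. For any
other state they form a cell of the parent's pairing, and by Lemma
\ref{step}(2) this cell lies in a single $W_b$, which is both a subgraph of
$X$ and isometrically embedded in the parent's wedge. Now a geodesic in $W$
passes through the wedge point at most once, so
\begin{equation}\label{wedge}
d_X(x,y)\le d_W(x,y)+L\qquad\text{for all } x,y\in\bigcup_{a\in A}W_a .
\end{equation}
The same holds for $X'$ and $W'$. Applied to the inner cells, this shows
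that every $Z_\sigma$ and every $Z'_\sigma$ has diameter at most $2L$.

Finally, let $x\in Z_\rho$ and $y\in Z_\tau$ be equal or adjacent in $X$.
They lie in a common $X_v$, and $v$ lies in a trunk of some state $\sigma$.
Consider the cell containing $x$ in the pairing of the wedges $W,W'$ of
$\sigma$. If this cell is inner then $\rho=\sigma$, and otherwise $\rho$ is
the child which it defines. In either case the partner cell is the image in
$W'$ of a subset of $Z'_\rho$. The same applies to $y$ and $\tau$. By
\eqref{pair} the two partner cells are within $L$ of each other in $W'$, so
by \eqref{wedge} the sets $Z'_\rho$ and $Z'_\tau$ are within $2L$ of each
other in $X'$. Therefore
\[
\diam(Z'_\rho\cup Z'_\tau)\le 6L .
\]
The other direction is symmetric, so we have a $6L$-pairing.
\end{proof}

Only degenerate decompositions remain to be dealt with.

\begin{proof}[Proof of Theorem \ref{General}]
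If there are no infinite vertex groups, then $G$ and $G'$ are virtually
free. Having infinitely many ends, both are commensurable to the free group
of rank $2$, and so they are quasi-isometric. Assume from now on that there
are infinite vertex groups.

Suppose that both decompositions are nontrivial. A leaf of $T$ or $T'$ has
finite stabilizer, so deleting an orbit of leaves, with their edges, does not
change the set of colors. After finitely many deletions no leaves remain.
The trees still have edges, since the groups fix no vertex. Now Theorem
\ref{Core} applies.

Suppose instead that $G$ fixes a vertex of $T$. The stabilizer of any other
vertex then fixes an edge, so $G$ is its own only infinite vertex group. By
Stallings' theorem, $G$ also has a nontrivial decomposition. Joining two
copies of it by an edge with trivial group gives a nontrivial decomposition
of $G*G$ with the same vertex groups. By the cases already proved, $G$ is
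quasi-isometric to $G*G$. So we may replace $G$ by $G*G$ with its obvious
one-edge decomposition. This is nontrivial, and its vertex groups are copies
of $G$, so the hypothesis is preserved. Doing the same for $G'$ if
necessary, we are in the previous case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Products}]
An amalgam over a finite subgroup which is proper in both factors has
infinitely many ends, unless both indices are $2$. So does an HNN extension
over a finite proper subgroup \cite{SW}. Thus all the groups being compared
have infinitely many ends. Regard $A*\Z$ as an HNN extension of $A$ over the
trivial subgroup, and apply Theorem \ref{General} to the obvious
decompositions.
\end{proof}

\section{Recovering Vertex Groups}\label{Recover}

In this section we prove Theorem \ref{Accessible}. What is still needed is
the following.

\begin{theorem}\label{Factor}
Let $G$ and $G'$ be quasi-isometric groups with terminal decompositions.
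Then each one-ended vertex group of $G$ is quasi-isometric to a one-ended
vertex group of $G'$.
\end{theorem}

By writing $G=G*1$ and $G'=G'*1$ if necessary, we may assume that both trees
have an edge. Let $X$ and $X'$ be the models from Lemma \ref{model}, and let
$f:X\to X'$ be a quasi-isometry.

\begin{lemma}\label{sink}
If $X_v$ is one-ended, then $f(X_v)$ lies in a bounded neighborhood of some
$X'_w$.
\end{lemma}

\begin{proof}
Put $P=X_v$. Choose $K$ such that $f$ is $K$-Lipschitz and
$d(x,y)\le K\,d(fx,fy)+K$ for all $x,y$, and let $r=2K^2+K$. The graph $P$ is
one-ended and locally finite, with finitely many $G_v$-orbits. So there is
$s\ge r$ such that, for every $p\in P$, all points of $P$ outside the ball
$B(p,s)$ lie in one component of $P\setminus B(p,r)$. Let $R=Ks+K$.

Let $e$ be an edge of $T'$. We claim that the points of $f(P)$ at distance
more than $R$ from $e$ in $X'$ all lie on one side of $e$. Put
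$F=\{x\in P: d(fx,e)\le K\}$. By Lemma \ref{model}(2), adjacent points of
$P\setminus F$ are mapped to the same side of $e$. If $F$ is empty, the
claim follows. Otherwise pick $p\in F$. Then $F\subset B(p,r)$, while
$d(fx,e)>R$ implies $d(x,p)>s$. The claim follows from the choice of $s$.

As $f(P)$ is unbounded, the claim singles out one side of $e$. Orient $e$
toward that side. Fix $x_0\in P$. All but finitely many edges of $T'$ are
more than $R$ from $f(x_0)$ in $X'$, and so point toward $f(x_0)$. Hence
$T'$ contains no infinite directed path. Following the arrows, we reach a
vertex $w$ at which all edges point inward. If $x\in P$ and
$f(x)\notin X'_w$, then $f(x)$ lies on the far side of some edge $e$ at $w$.
Since $e$ points toward $w$, we have $d(fx,e)\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Factor}]
Let $G_v$ be one-ended and let $w$ be given by Lemma \ref{sink}. Then $X'_w$
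is unbounded, so it is one-ended, the decomposition being terminal. By the
lemma again, a quasi-inverse $g$ of $f$ maps $X'_w$ into a bounded
neighborhood of some $X_u$. Hence $X_v$ lies in a bounded neighborhood of
$X_u$. If $u\ne v$, then every path from $X_v$ to $X_u$ passes through the
first edge of $[v,u]$, and $X_v$ would be bounded. So $u=v$. After bounded
changes, $f$ and $g$ therefore restrict to quasi-inverse maps between $X_v$
and $X'_w$. By Lemma \ref{model}(3), $G_v$ and $G'_w$ are quasi-isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Accessible}]
The number of ends is a quasi-isometry invariant, so the conditions are
necessary by Theorem \ref{Factor}. Conversely, suppose that they hold. In a
terminal decomposition the infinite vertex groups are the one-ended ones, so
Theorem \ref{General} applies if there are infinitely many ends. If there is
one end, both decompositions are trivial. Each group is then its own only
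one-ended vertex group, and the two are quasi-isometric by hypothesis. In
the remaining cases both groups are finite or both are virtually $\Z$.
\end{proof}

\end{document}
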